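\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpbar}{\smash{\overline{\mathbb{CP}}}^2}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Mod}{Mod}

\title{Uniform bounds on multisection genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The usual way of multisecting a Lefschetz fibration of genus $g$ uses a surface of genus about $2g$. We show that the dependence on $g$ disappears stably: after enough fiber sums with a fixed fibration of the same genus, every Lefschetz fibration over the sphere admits a multisection of genus $9$. In particular, every compact Stein surface embeds in a simply connected, minimal symplectic 4-manifold of multisection genus at most $9$. The same bound holds for complex surfaces of general type all of whose Lefschetz fibrations have arbitrarily large genus. We also answer a question of Islambouli and Naylor about iterated connected sums in the case of doubles of contractible 2-handlebodies.
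\end{abstract}

\maketitle

\section{Introduction}

A multisection cuts a closed 4-manifold into 1-handlebodies which are arranged cyclically around a surface. These decompositions were introduced by Islambouli and Naylor \cite{IN20}, and extend the trisections of Gay and Kirby \cite{GK16}. Because any number of pieces is allowed, the genus of the central surface is not tied to the second Betti number. The least possible genus is called the \emph{multisection genus}. It is at least the rank of the fundamental group, but little is known about it for simply connected manifolds. Connected sums of $\cp$, $\cpbar$ and $S^2\times S^2$ have multisections of genus one, and the elliptic surfaces $E(n)_{p,q}$ have multisections of genus three \cite{IN20}; the genus one case is studied in detail in \cite{IKLM22}. It is not known whether the multisection genus is bounded on simply connected 4-manifolds.

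Lefschetz fibrations of high genus are a natural place to look for large values. The known way to turn a fibration into a multisection uses the double of a fiber as the central surface (see \cite{IS24}), so its genus grows with that of the fiber. Our main theorem is that this growth can be removed by stabilizing the fibration.

\begin{restatable*}{theorem}{stableBound}
\label{thm:stable}
For each $g\geq 3$ there is a genus $g$ Lefschetz fibration $Z_g\to S^2$ with the following property. If $X\to S^2$ is any genus $g$ Lefschetz fibration, then for all sufficiently large $n$, the fiber sum of $X$ with $n$ copies of $Z_g$ admits a multisection of genus $9$ in which two of the sectors are 4-balls.
\end{restatable*}

By Donaldson's theorem \cite{Don99}, this applies to a blow-up of any closed symplectic 4-manifold. The 4-ball sectors imply that arbitrary connected sums of the resulting manifolds have multisection genus at most $9$ as well. Lisca and Mati\'c \cite{LM97} and Akbulut and Ozbagci \cite{AO02} showed that compact Stein surfaces embed in closed symplectic manifolds. We show that a single genus is enough for all of them. Thus no Stein submanifold, however complicated, can force a minimal symplectic 4-manifold to have large multisection genus.

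\begin{restatable*}{corollary}{steinEmbedding}
\label{cor:stein}
Every compact Stein surface embeds in a closed, simply connected, minimal symplectic 4-manifold which admits a multisection of genus $9$.
\end{restatable*}

Some familiar complex surfaces need no stabilization. They also show that these multisections do not come from some other fibration of small genus.

\begin{restatable*}{theorem}{complexSurfaces}
\label{thm:complex}
For each $g\geq 2$ there are infinitely many simply connected, minimal complex surfaces of general type which admit a multisection of genus $9$, but no Lefschetz fibration of genus less than $g$.
\end{restatable*}

The starting point is the classical fact that the torus knot $T(2,2g+1)$ has genus $g$ but tunnel number one. Its monodromy moves each curve in a chain of $2g$ curves to the next one, and this makes almost all of the handles of the complement cancel. In Section \ref{sec:shift} we show that the cancellation survives as long as the monodromy moves all but a few curves of the chain forward. In Section \ref{sec:nested} we find a class of monodromy factorizations in which \emph{every} partial product has this property. In Section \ref{sec:fibersums} we show that every factorization is stably equivalent to one in this class. This last step follows the method of Auroux's stable classification of Lefschetz fibrations \cite{Aur05}; see also \cite{KK03}.

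Islambouli and Naylor ask whether there is a simply connected $X$ for which the multisection genus of $\#^nX$ is unbounded \cite[Section 5.1]{IN20}. They observe that such an $X$ would need 1-handles or 3-handles. Homotopy spheres which need both have recently been announced (see the account in \cite{Ver26}), but this does not decide the question, and we make no use of it. In Section \ref{sec:doubles} we show that the answer is negative for the homotopy spheres associated to the Andrews--Curtis conjecture, without removing their 1-handles or 3-handles.

\begin{restatable*}{theorem}{doublesBound}
\label{thm:doubles}
Let $X_1,\dots,X_n$ be doubles of contractible 4-dimensional 2-handlebodies, each of which has at most $k$ 1-handles. Then $X_1\#\cdots\#X_n$ admits a multisection of genus $k+1$.
\end{restatable*}

We do not settle this question in general, nor do we decide whether the multisection genus is bounded on all simply connected 4-manifolds. In particular, Theorem \ref{thm:stable} gives no bound for a fibration before it is stabilized, and by \cite{Aur05} one should expect the stabilized fibration to remember only numerical invariants of the original.

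\section{Multisections from Heegaard splittings}\label{sec:heegaard}

All manifolds are smooth, compact and oriented. Recall from \cite{IN20} that a genus $G$ \emph{multisection} of a closed 4-manifold $X$ is a decomposition into cyclically ordered \emph{sectors} $X_i\cong\natural^{k_i}S^1\times B^3$. Consecutive sectors meet in genus $G$ handlebodies with a common boundary $\Sigma$, any two other sectors meet in $\Sigma$, and $\partial X_i$ is the union of the two handlebodies that it contains.

We regard a Heegaard splitting of a 3-manifold as an ordered pair $(N,E)$ of handlebodies. Stabilization is well defined up to isotopy, so the following is an equivalence relation on splittings of genus at most $G$.

\begin{definition}
Two Heegaard splittings of genus at most $G$ are \emph{$G$-equivalent} if they become isotopic when both are stabilized to genus $G$.
\end{definition}

A knot $K\subset N$ is a \emph{core} of $(N,E)$ if $N$ is obtained from a tubular neighborhood of $K$ by attaching 1-handles. This is the case if $K$ is parallel to a curve in $\partial N$ which meets a meridian disk once. Surgery on a core turns $N$ into a handlebody $N'$, and the dual knot is a core of the \emph{induced splitting} $(N',E)$. Stabilizations can be made away from $K$, so they preserve cores and commute with the surgery. The next lemma is a form of the correspondence between multisections and handle decompositions in \cite[Section 3]{IN20}.

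\begin{lemma}\label{lem:assemble}
Let $X=B^4\cup h_1\cup\dots\cup h_m\cup B^4$, where $h_i$ is a 2-handle attached along a knot $K_i$ in $Y_{i-1}=\partial(B^4\cup h_1\cup\dots\cup h_{i-1})$. Suppose that each $K_i$ is a core of a Heegaard splitting $\HH_i$ of $Y_{i-1}$ of genus at most $G$, and that for $i<m$ the induced splitting of $Y_i$ is $G$-equivalent to $\HH_{i+1}$. Then $X$ admits a multisection of genus $G$ in which two sectors are 4-balls.
\end{lemma}

\begin{proof}
Stabilize every $\HH_i$ to genus $G$. Let $X_0$ be the 0-handle, and write $\HH_1=(N_0,E)$. Suppose that $X_0\cup\dots\cup X_{i-1}$ has been identified with $B^4\cup h_1\cup\dots\cup h_{i-1}$, so that a splitting $(N_{i-1},E)$ of its boundary corresponds to $\HH_i$. Form $X_i$ from $N_{i-1}\times[0,1]$ by collapsing $\partial N_{i-1}\times[0,1]$ to $\partial N_{i-1}$ and attaching $h_i$ to the top. Since $K_i$ is a core, $h_i$ cancels a 1-handle, and $X_i\cong\natural^{G-1}S^1\times B^3$.

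Gluing the bottom of $X_i$ to $N_{i-1}$ has the effect of attaching $h_i$, and the new boundary carries the induced splitting $(N_i,E)$. After changing the identification by an isotopy, this splitting is $\HH_{i+1}$, and we may continue. Finally, let $X_{m+1}$ be the 4-handle, which is glued along $N_m\cup E$. The sectors $X_0,\dots,X_{m+1}$ form a multisection with central surface $\partial E$.
\end{proof}

\begin{remark}\label{rem:sums}
If two manifolds have genus $G$ multisections with two 4-ball sectors, then so does their connected sum: one removes a 4-ball sector from each and glues \cite[Section 5.1]{IN20}. By Lemma \ref{lem:assemble}, $\cpbar$ has such a multisection for every $G\geq 1$. Hence the property is also preserved by blowing up.
\end{remark}

\section{Open books which shift a chain}\label{sec:shift}

Let $F$ be a surface of genus $g$ with one boundary component. Fix a chain of curves $c_1,\dots,c_{2g}$ in $F$, so that consecutive curves meet once and the others are disjoint. Their union $\Gamma$ is a spine of $F$. We make $\Gamma$ a graph by taking as vertices the points $c_l\cap c_{l+1}$, together with one more point on each of $c_1$ and $c_{2g}$. Each $c_l$ then consists of two vertices and two edges.

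We write $\tau_\gamma$ for the right-handed Dehn twist about $\gamma$, abbreviate $\tau_{c_l}$ to $\tau_l$, and compose maps from right to left. For $\phi\in\Mod(F)$, let $Y(\phi)$ be the open book obtained by filling in the boundary of $F\times[0,1]/(x,1)\sim(\phi(x),0)$. We identify $F$ with the page $F\times\{0\}$.

\begin{definition}
The \emph{defect set} $D(\phi)$ consists of those $l\in\{1,\dots,2g\}$ for which $\phi^{-1}(c_l)$ is not isotopic to any of $c_1,\dots,c_{l-1}$.
\end{definition}

Let $\Lambda$ be a subgraph of $\Gamma$, let $B$ be a regular neighborhood of $\Lambda$ in $F$, and let $A$ be the closure of $F-B$. The surface $A$ is connected, because $F-\Gamma$ is a collar of $\partial F$. Let $N(\Lambda)\subset Y(\phi)$ be the union of a neighborhood of the binding with a thickening $A\times[-\epsilon,\epsilon]$ of $A$, and let $E(\Lambda)$ be its exterior. Then $N(\Lambda)\cong A\times I$ is a handlebody of genus $1-\chi(A)=2g+\chi(\Lambda)$. If $\Lambda$ is empty, we get the usual genus $2g$ splitting of an open book. The following lemma says that we may take $\Lambda$ to be much larger.

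\begin{lemma}\label{lem:handlebody}
If no edge of $\Lambda$ lies in a curve $c_l$ with $l\in D(\phi)$, then $(N(\Lambda),E(\Lambda))$ is a Heegaard splitting of $Y(\phi)$.
\end{lemma}

\begin{proof}
The exterior is obtained from $F\times[\epsilon,1-\epsilon]$ by attaching $B\times[-\epsilon,\epsilon]$ along $B\times\{\epsilon\}$ and $\phi^{-1}(B)\times\{1-\epsilon\}$. It is therefore homotopy equivalent to the 2-complex $\Gamma\cup(\Lambda\times[0,1])$, in which $\Lambda\times\{0\}$ is attached by the inclusion, and $\Lambda\times\{1\}$ by a map $f:\Lambda\to\Gamma$ homotopic to $\phi^{-1}$ in $F$.

For $l\notin D(\phi)$, the curve $\phi^{-1}(c_l)$ is isotopic to $c_{k(l)}$ for some $k(l)<l$. The curves of the chain are pairwise non-isotopic and in minimal position, and no three of them intersect pairwise. By the Alexander method \cite[Lemma 2.9]{FM12}, we may isotope $\phi$ so that $\phi^{-1}(c_l)=c_{k(l)}$ for all of these $l$ at once. After sliding the images of some vertices along these curves, we may assume that $f$ is cellular and carries each edge of $\Lambda$ in $c_l$ into $c_{k(l)}$.

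The 2-cells of the complex are the products $e\times[0,1]$, where $e$ is an edge of $\Lambda$. If $e\subset c_l$, then the boundary of this cell runs once over $e$, and otherwise lies in $c_{k(l)}$ and in the vertical edges. So if $l$ is the largest index for which there is such a cell, then $e$ is a free face of it. Collapsing the 2-cells in order of decreasing $l$ shows that $E(\Lambda)$ is homotopy equivalent to a connected graph. An aspherical 3-manifold with boundary and with free fundamental group is a handlebody, by \cite[Chapter 5]{Hem76} and the Poincar\'e conjecture.
\end{proof}

Given a set of indices $D\supset D(\phi)$, let $\Lambda_D$ be the union of the curves $c_l$ with $l\notin D$, and let $\HH(\phi,D)$ be the splitting determined by $\Lambda_D$. Suppose that the complement of $D$ in $\{1,\dots,2g\}$ consists of $r(D)$ maximal runs of consecutive integers. A run of $p$ curves has Euler characteristic $1-p$, so $\HH(\phi,D)$ has genus
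\[
G(D)=|D|+r(D).
\]
The genus of the page does not appear in this formula.

\begin{example}\label{ex:torusknot}
The identity $\tau_k\tau_{k+1}(c_k)=c_{k+1}$ and its mirror image show that
\begin{equation}\label{eq:shift}
\tau_i\tau_{i+1}\cdots\tau_j(c_k)=c_{k+1}\quad\text{and}\quad \tau_j\tau_{j-1}\cdots\tau_i(c_{k+1})=c_k\qquad\text{for } i\leq k<j.
\end{equation}
In particular, $\rho=\tau_1\tau_2\cdots\tau_{2g}$ has $D(\rho)=\{1\}$. The open book $Y(\rho)$ is $S^3$, with binding $T(2,2g+1)$, and $\HH(\rho,\{1\})$ is a genus two splitting in which the binding is a core.
\end{example}

We next compare the splittings which come from different sets $D$.

\begin{lemma}\label{lem:compare}
If $D\supset D(\phi)$, then $\HH(\phi,D)$ is $(G(D)+1)$-equivalent to $\HH(\phi,D(\phi))$.
\end{lemma}

\begin{proof}
Consider three changes to a graph $\Lambda$, within the class of graphs allowed by Lemma \ref{lem:handlebody}.
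\begin{enumerate}
\item Adding an isolated vertex drills a vertical arc out of $A\times I$. This is a stabilization.
\item Adding an edge with exactly one new vertex changes $B$ by an isotopy, and so changes the splitting by an isotopy.
\item Adding an edge between existing vertices is a destabilization. Indeed, if $\Lambda'$ is the larger graph, then $N(\Lambda)$ is the union of $N(\Lambda')$ and a 1-handle. Hence $\partial N(\Lambda)$ is a Heegaard surface for the handlebody $E(\Lambda')$, and every Heegaard splitting of a handlebody is standard \cite{ST93}.
\end{enumerate}
Now remove the elements of $D-D(\phi)$ from $D$ one at a time. Each removal adds a curve $c_l$ to the graph. According to whether the graph already contains two, one or none of the vertices of $c_l$, this is done by the moves (3),(3), by the moves (2),(3), or by the moves (1),(2),(3). In every case the genus rises by at most one along the way, and ends no higher than it began.
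\end{proof}

Finally, we attach a 2-handle. Let $\delta_h$ be the boundary of a regular neighborhood of $c_1\cup\dots\cup c_{2h}$. It meets no curve of the chain other than $c_{2h+1}$.

\begin{lemma}\label{lem:step}
Let $D\supset D(\phi)$, and let $\gamma\subset F$ be a curve disjoint from $\Lambda_D$. Suppose either that $\gamma$ is nonseparating, or that $\gamma=\delta_h$ and $2\notin D$. Then $\gamma$ is a core of $\HH(\phi,D)$. Moreover $D\supset D(\tau_\gamma\phi)$, and surgery on $\gamma$ with framing $-1$ relative to the page induces the splitting $\HH(\tau_\gamma\phi,D)$ of $Y(\tau_\gamma\phi)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\subset A$. In both cases, $\gamma$ does not bound a subsurface of $A$. In the first case this is because it is nonzero in $H_1(F;\mathbb{Z}/2)$, and in the second it is because $\gamma$ has $c_2\subset B$ on one side and $\partial F$ on the other. There is therefore a properly embedded arc in $A$ which meets $\gamma$ once. The product of this arc with $I$ is a meridian disk of $A\times I$, and so $\gamma$ is a core.

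The surgery amounts to cutting along an annular neighborhood of $\gamma$ in $A$ and regluing by $\tau_\gamma$. It changes the monodromy to $\tau_\gamma\phi$, and does not affect $E(\Lambda_D)$. Since $\tau_\gamma$ fixes each $c_l$ with $l\notin D$, no such $l$ is a defect of $\tau_\gamma\phi$.
\end{proof}

\section{Nested factorizations}\label{sec:nested}

\subsection{Words and fibrations}

A \emph{word} on a surface is an expression $w=t_{\gamma_m}\cdots t_{\gamma_1}$, with one letter for each of a sequence of isotopy classes of essential curves. Its \emph{product} is the mapping class $[w]=\tau_{\gamma_m}\cdots\tau_{\gamma_1}$. A mapping class $f$ acts on words letter by letter. \emph{Hurwitz equivalence}, written $\sim$, is generated by the substitutions $t_\gamma t_\delta\sim t_{\tau_\gamma(\delta)}t_\gamma$. It follows that
\begin{equation}\label{eq:commute}
w\,t_\delta\sim t_{[w](\delta)}\,w .
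\end{equation}
In particular, if $[w]$ fixes every curve, then $w$ commutes with every word up to equivalence. Boundary twists have this property.

We refer to \cite[Chapter 8]{GS99} for the following facts. A word on $F$ determines a Lefschetz fibration over the disk, built from $F\times D^2$ by attaching 2-handles along $\gamma_1,\dots,\gamma_m$, in this order and with framing $-1$ relative to the page. Its boundary is $Y([w])$. Attaching one more 2-handle along the binding, with the page framing, replaces the fiber with the closed surface $\widehat F=F\cup D^2$. If $g\geq2$, a word on $\widehat F$ with trivial product determines a relatively minimal Lefschetz fibration $X(w)\to S^2$, which depends only on the Hurwitz class of $w$, and every relatively minimal fibration arises in this way. Concatenating words corresponds to taking a fiber sum. We also write $X(w)$ when $w$ is a word on $F$ whose product is a power of the boundary twist $\tau_\partial$.

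Write $t_l$ for $t_{c_l}$. These letters satisfy the braid relations up to Hurwitz equivalence. Since the positive braid monoid embeds in the braid group \cite{Gar69}, any identity between positive braids gives a Hurwitz equivalence. For $a\leq j$, set
\[
P_{a,j}=(t_jt_{j-1}\cdots t_a)(t_a\cdots t_{j-1}t_j),\qquad \Theta_{a,j}=P_{a,j}P_{a,j-1}\cdots P_{a,a}.
\]
This is the usual way to write the full twist $\Theta_{a,j}\sim(t_a\cdots t_j)^{j-a+2}$, by winding each strand in turn around the preceding ones. The word $\Theta_{a,j}$ commutes with $t_a,\dots,t_j$, and for fixed $a$, the words $P_{a,j}$ commute with each other. Consequently:
\begin{equation}\label{eq:fix}
[\Theta_{a,j}]\text{ fixes } c_l \text{ if } l\neq a-1,\,j+1;\qquad [P_{a,j}]\text{ fixes } c_l\text{ if } l\neq a-1,\,j,\,j+1 .
\end{equation}
We abbreviate $P_{1,j}$ to $P_j$ and $\Theta_{1,2g}$ to $\Theta$. The chain relation says that $[\Theta_{1,2h}^2]=\tau_{\delta_h}$, and in particular that $[\Theta^2]=\tau_\partial$. Put $C=t_1t_2\cdots t_{2g}$ and $\overline C=t_{2g}\cdots t_2t_1$, so that $[C]=\rho$. By \eqref{eq:shift} and \eqref{eq:commute}, $\Theta=\overline C\,C\,\Theta_{1,2g-1}\sim\overline C\,\Theta_{2,2g}\,C$. Since $\Theta$ commutes with $\overline C$, we get
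\begin{equation}\label{eq:ends}
\Theta^2\sim\overline C\;\Theta\,\Theta_{2,2g}\;C .
\end{equation}
When $g\geq3$, let $S\subset F$ be the genus three subsurface bounded by $\delta_3$.

\begin{definition}\label{def:nested}
A word on $F$ is \emph{nested} if it is a concatenation of \emph{segments}, each of which has one of the following forms:
\begin{enumerate}
\item $\Theta_{1,2g}$ or $\Theta_{2,2g}$;
\item $P_{2g}^2P_{2g-1}^2\cdots P_{2h+1}^2\,t_{\delta_h}$, where $1\leq h<g$;
\item $P_{2g}^{2r}P_{2g-1}^{2r}\cdots P_7^{2r}\,w$, where $r\geq 1$ and $w$ is any word in nonseparating curves of $S$ with $[w]=\tau_{\delta_3}^r$.
\end{enumerate}
\end{definition}

By the chain relation, segments of the second and third kinds have products $\tau_\partial$ and $\tau_\partial^r$. Thus the product of any segment fixes $c_2,\dots,c_{2g}$.

\subsection{Multisections of genus nine}

\begin{proposition}\label{prop:nested}
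Let $g\geq2$, and let $v$ be a nested word such that the product of $\overline C\,v\,C$ is a power of $\tau_\partial$. Then $X(\overline C\,v\,C)$ has a handle decomposition without 1-handles or 3-handles, and admits a multisection of genus $9$ in which two sectors are 4-balls.
\end{proposition}

\begin{proof}
The fibrations over the disk determined by $C$ and $\overline C$, with fiber $F$, are both diffeomorphic to $B^4$, since their 2-handles cancel the 1-handles of $F\times D^2$. We can therefore build $X=X(\overline C\,v\,C)$ as follows. Start with $B^4$, whose boundary is $Y(\rho)$. Attach a 2-handle for each letter of $v$, reading from right to left, and then a 2-handle along the binding of $Y([v]\rho)$. What remains is the fibration with closed fiber determined by $\overline C$, which is the union of a 4-ball and a 2-handle. The monodromies of the two parts are inverse up to boundary twists, so the gluing may be chosen to match the centers of the capping disks in the fibers. Turned upside down, this last 2-handle is then attached along the dual knot of the binding, and the 4-ball becomes a 4-handle. We will apply Lemma \ref{lem:assemble} to this decomposition.

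Consider a letter $t_\gamma$ of $v$. Let $\phi$ be the product of all letters to its right in $vC$, so that the corresponding handle is attached along $\gamma\subset Y(\phi)$. We claim that there is a set $D\supset D(\phi)$ with $G(D)\leq8$ such that $\gamma$ and $D$ satisfy the hypotheses of Lemma \ref{lem:step}. There are three cases. In each of them we use that the completed segments fix $c_2,\dots,c_{2g}$, and that $\rho^{-1}(c_k)=c_{k-1}$ for $k\geq 2$. Indices outside of $\{1,\dots,2g\}$ are to be omitted from $D$.

Suppose first that $\gamma=\delta_h$. Then $\phi=\chi\rho$, where $\chi$ fixes $c_2,\dots,c_{2g}$, so $D(\phi)=\{1\}$. We take $D=\{1,2h+1\}$, for which $G(D)\leq4$.

Next, suppose that $t_\gamma$ belongs to the word $w$ in a segment of the third kind. Then $\phi=f\chi\rho$, where $\chi$ is as before and $f$ is supported in $S$. The curves $c_l$ with $l\geq8$ are disjoint from $S$, and $\phi^{-1}(c_l)=c_{l-1}$ for these $l$. We take $D=\{1,\dots,7\}$, for which $G(D)\leq8$.

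Finally, suppose that $\gamma=c_i$, and that the letter belongs to a copy of $P_{a,j}$, where $a\in\{1,2\}$. Write $\phi=\sigma\chi\rho$, where $\sigma$ is the product of the letters of this copy which lie to the right of $t_\gamma$. The map $\chi$ is the product of a power of $[P_{a,j}]$, a power of $[\Theta_{a,j-1}]$ (trivial if $j=a$), and the completed segments. By \eqref{eq:fix}, it fixes $c_k$ for all $k\notin\{1,j,j+1\}$. According to which half of $P_{a,j}$ contains the letter, we have
\[
\sigma=\tau_{i+1}\cdots\tau_j\qquad\text{or}\qquad \sigma=(\tau_{i-1}\cdots\tau_a)(\tau_a\cdots\tau_j),
\]
where empty products are trivial. In both cases, \eqref{eq:shift} gives
\[
\sigma^{-1}(c_l)=\begin{cases} c_l & \text{if } 2\leq l\leq i-2 \text{ or } l\geq j+2,\\ c_{l-1} & \text{if } i+2\leq l\leq j.\end{cases}
\]
Every curve on the right is fixed by $\chi$ and has index at least two. So for these values of $l$, the curve $\phi^{-1}(c_l)$ is either $c_{l-1}$ or $c_{l-2}$. We take
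\[
D=\{1,\;i-1,\;i,\;i+1,\;j+1\}.
\]
This set contains $D(\phi)$, and $c_i$ is disjoint from $\Lambda_D$. Its complement has at most three runs, so $G(D)\leq5+3$. This proves the claim.

By Lemma \ref{lem:step}, $\gamma$ is a core of $\HH(\phi,D)$, and the induced splitting is $\HH(\tau_\gamma\phi,D)$. For the handle attached along the binding we use $\HH([v]\rho,\{1\})$, which has genus two. The binding is parallel to $\partial F\subset A$, which meets an arc running from $\partial F$ to $\partial B$ once, so it is a core. Its dual knot is then a core of the induced splitting, which we use for the last 2-handle.

At each level $Y(\phi)$, both the splitting induced by the previous handle and the splitting chosen for the next handle have the form $\HH(\phi,D)$ with $G(D)\leq8$. By Lemma \ref{lem:compare}, both are $9$-equivalent to $\HH(\phi,D(\phi))$. Lemma \ref{lem:assemble} now applies with $G=9$.
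\end{proof}

\begin{corollary}\label{cor:nested}
If $v$ is a nested word whose product is a power of $\tau_\partial$, then the conclusions of Proposition \ref{prop:nested} hold for $X(v\,\Theta^2)$.
\end{corollary}

\begin{proof}
The word $v$ commutes with $\overline C$, so \eqref{eq:ends} gives $v\,\Theta^2\sim\overline C\,(v\,\Theta\,\Theta_{2,2g})\,C$.
\end{proof}

\complexSurfaces

\begin{proof}
By Corollary \ref{cor:nested}, the manifold $X=X(\Theta^{2n})$ is simply connected and has a multisection of genus $9$, for every $n\geq 1$. Its monodromy is equivalent to $C^{(4g+2)n}$. It is therefore the double cover of the Hirzebruch surface $\mathbb{F}_{2n}$, branched along the negative section and a disjoint smooth curve which meets each fiber $2g+1$ times (see \cite[Sections 7.3 and 8.4]{GS99}). Let $\Phi$ be the fiber class of $X$, and let $s$ be the section lying over the negative section, so that $s^2=-n$. The formula for the canonical class of a double cover gives
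\[
K=(2g-2)s+\big((2g-1)n-2\big)\Phi .
\]
If $n\geq2$, then $K\cdot s=n-2\geq0$, $K\cdot\Phi>0$ and $K^2=(2g-2)(2gn-4)>0$. Thus $X$ is a minimal surface of general type. Since $K$ is effective, $b_2^+(X)>1$, and the only Seiberg--Witten basic classes of $X$ are $\pm K$ \cite{FM97}.

Now choose $n\geq 2$ with $n\equiv2\pmod{2g-2}$, so that $K$ is divisible by $2g-2$. Suppose that $X$ has a Lefschetz fibration of genus $h$, with fiber class $\Phi'$. If $h\leq1$, then $X$ is rational or is a blow-up of some $E(m)$, which contradicts $b_2^+>1$ and $2\chi+3\sigma=K^2>0$. If $h\geq2$, then there is a symplectic form on $X$ for which the fibers are symplectic \cite[Section 10.2]{GS99}. Its canonical class is a basic class \cite{Tau94}, and so $2h-2=\pm K\cdot\Phi'$ is divisible by $2g-2$. Hence $h\geq g$. Different values of $n$ are distinguished by $K^2$.
\end{proof}

\section{Fiber sums}\label{sec:fibersums}

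Throughout this section $g\geq3$. Let $b\subset S$ be a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$. It meets $c_4$ once, and is disjoint from the rest of the chain. We will use Wajnryb's presentation \cite{Waj83}, \cite[Theorem 5.3]{FM12}. The group $\Mod(F)$ is generated by $\tau_b,\tau_1,\dots,\tau_{2g}$. Its defining relations are the commutation and braid relations among these twists, together with two more. The two extra relations involve only $\tau_b,\tau_1,\dots,\tau_6$, and hold in $\Mod(S)$.

\subsection{The fibration $Z_g$}

Set $\Theta_S=\Theta_{1,6}$ and $R=P_{2g}^2\cdots P_7^2$, so that $\Theta^2\sim R\,\Theta_S^2$. Define words on $S$ and on $F$ by
\[
u_S=\tau_b(\Theta_S^2)\,\Theta_S^2,\qquad u=R\,\tau_b(\Theta_S^2)\,\Theta^2 .
\]
Their products are $\tau_{\delta_3}^2$ and $\tau_\partial^2$. The word $u$ is nested, and we define $Z_g=X(u)$.

Both words contain the letter for $\tau_b(c_4)$, and the twist about this curve is $\tau_b\tau_4\tau_b^{-1}=\tau_4^{-1}\tau_b\tau_4$. Hence the twists about the letters of $u_S$ generate $\Mod(S)$, and those about the letters of $u$ generate $\Mod(F)$ and $\Mod(\widehat F)$. The following standard lemma (compare \cite{Aur05}) therefore applies to $u_S$ on $S$, and to $u$ on either $F$ or $\widehat F$.

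\begin{lemma}\label{lem:divide}
Let $w$ be a word in nonseparating curves whose product fixes every curve, and suppose that the twists about its letters generate the mapping class group. Then $f(w)\sim w$ for every mapping class $f$. Moreover, for every nonseparating curve $\gamma$, there is a word $w_\gamma$ in nonseparating curves such that $w\sim w_\gamma t_\gamma\sim t_\gamma w_\gamma$.
\end{lemma}

\begin{proof}
Suppose that $t_\gamma$ is a letter of $w$. Moving it to the right gives $w\sim w_\gamma t_\gamma$, and $[w_\gamma]=[w]\tau_\gamma^{-1}$ fixes $\gamma$. By \eqref{eq:commute},
\[
w_\gamma t_\gamma\sim t_\gamma w_\gamma\sim\tau_\gamma(w_\gamma)\,t_\gamma=\tau_\gamma(w_\gamma t_\gamma).
\]
Thus $\tau_\gamma(w)\sim w$, and the first assertion follows. The second follows from the first, since the mapping class group acts transitively on nonseparating curves.
\end{proof}

In particular, a fiber sum with $Z_g$ does not depend on how the fibers are identified.

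\steinEmbedding

\begin{proof}
A compact Stein surface $W$ is a Lefschetz fibration over the disk, with bounded fiber and homologically nontrivial vanishing cycles \cite{LP01,AO01}. After positive stabilizations, we may assume that the fiber has connected boundary and genus $g\geq3$. Then $W$ is given by a word $w=t_{\gamma_n}\cdots t_{\gamma_1}$ in nonseparating curves on $F$. Since $u$ commutes with every word, Lemma \ref{lem:divide} gives
\[
u^n\sim u_{\gamma_1}u^{n-1}t_{\gamma_1}\sim\dots\sim u_{\gamma_1}\cdots u_{\gamma_n}\,w .
\]
Hence $W$ embeds in $X(u^n)$. This manifold is simply connected and has a multisection of genus $9$, by Corollary \ref{cor:nested}. It is symplectic \cite[Section 10.2]{GS99}, and it is minimal because it is a fiber sum of nontrivial, relatively minimal fibrations \cite{Ush06}.
\end{proof}

\subsection{Stable equivalence}

Let $M$ be the monoid of Hurwitz classes of words on $\widehat F$. The element $u$ is central in $M$, so we may form the monoid $L=M[u^{-1}]$. Two words $x$ and $y$ are equal in $L$ if and only if $xu^k\sim yu^k$ for some $k$. By Lemma \ref{lem:divide}, the letter $t_\gamma$ is invertible in $L$ whenever $\gamma$ is nonseparating. Let $\mathcal G\subset L$ be the group generated by these letters. Taking products defines a homomorphism $L\to\Mod(\widehat F)$, whose restriction to $\mathcal G$ is onto. For $y\in\mathcal G$ and any essential curve $\gamma$, we have
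\begin{equation}\label{eq:conj}
y\,t_\gamma\,y^{-1}=t_{[y](\gamma)} .
\end{equation}
Thus the kernel $\mathcal K$ of $\mathcal G\to\Mod(\widehat F)$ is central in $L$. Since $[\Theta_S^2]$ fixes $b$, the elements $\Theta_S^2$ and $t_b$ commute, and $\tau_b(\Theta_S^2)=t_b\Theta_S^2t_b^{-1}=\Theta_S^2$ in $L$. Therefore
\begin{equation}\label{eq:u}
u_S=\Theta_S^4\quad\text{and}\quad u=\Theta^4\qquad\text{in }L.
\end{equation}

The next lemma is the reason that the bound in Theorem \ref{thm:stable} does not depend on $g$. Up to the full twist, all stable relations take place in the fixed subsurface $S$.

\begin{lemma}\label{lem:kernel}
Every element of $\mathcal K$ is equal in $L$ to $v\,\Theta^{2m}$, where $m\in\mathbb{Z}$ and $v$ is a segment of the third kind.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free group on $t_b,t_1,\dots,t_{2g}$. It maps onto $\Mod(\widehat F)$, and so by \eqref{eq:conj} it maps onto $\mathcal G$. The kernel of $\Mod(F)\to\Mod(\widehat F)$ is generated by $\tau_\partial$ and by the elements $\tau_c\tau_{c'}^{-1}$, where $c$ and $c'$ are nonseparating curves which cobound a pair of pants with $\partial F$ \cite[Section 4.2]{FM12}. Hence the kernel of $\mathcal F\to\Mod(\widehat F)$ is normally generated by:
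\begin{enumerate}
\item the commutation and braid relators;
\item Wajnryb's two other relators;
\item the word $\Theta^2$;
\item elements $(yt_1y^{-1})(zt_1z^{-1})^{-1}$, where $y,z\in\mathcal F$ carry $c_1$ to curves $c$ and $c'$ as above.
\end{enumerate}
The relators of the first type hold in $\mathcal G$. So do those of the last type, by \eqref{eq:conj}, since $c$ and $c'$ are isotopic in $\widehat F$. As $\mathcal K$ is central, each of its elements has the form $\kappa\,\Theta^{2m'}$, where $\kappa$ is a product of the letters $t_b,t_1,\dots,t_6$ and their inverses whose image in $\Mod(S)$ is trivial.

Choose $r\geq 1$ which is at least the number of inverse letters in $\kappa$. The word $u_S$ commutes with every letter on $S$, and $t_\gamma^{-1}u_S=(u_S)_\gamma$ by Lemma \ref{lem:divide}. So $\kappa\,u_S^r$ is equal in $L$ to a word $w$ in nonseparating curves of $S$, whose product in $\Mod(S)$ is $\tau_{\delta_3}^{2r}$. Then $v=P_{2g}^{4r}\cdots P_7^{4r}\,w$ is a segment of the third kind, and by \eqref{eq:u},
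\[
v=R^{2r}\,\kappa\,\Theta_S^{4r}=\kappa\,\Theta^{4r}\qquad\text{in }L.
\]
Therefore $\kappa\,\Theta^{2m'}=v\,\Theta^{2m'-4r}$.
\end{proof}

We can now prove the main theorem.

\stableBound

\begin{proof}
By Remark \ref{rem:sums}, we may assume that $X$ is relatively minimal, so that $X=X(x)$ for a word $x$ on $\widehat F$ with trivial product. The fiber sum in question is $X(xu^n)$.

For $1\leq h<g$, let $\beta_h=P_{2g}^2\cdots P_{2h+1}^2\,t_{\delta_h}$ be the corresponding segment of the second kind. Its product in $\Mod(\widehat F)$ is trivial, so it is central in $L$. Every essential separating curve $\gamma\subset\widehat F$ is the image of some $\delta_h$ under a mapping class. By \eqref{eq:conj}, $t_\gamma$ is then conjugate to $t_{\delta_h}$ by an element of $\mathcal G$, and so $t_\gamma\in\beta_h\mathcal G$. Applying this to each separating letter of $x$, we get $x=\beta_{h_1}\cdots\beta_{h_s}\,y$ in $L$, for some $y\in\mathcal G$. The product of $y$ is trivial, so $y\in\mathcal K$. By Lemma \ref{lem:kernel} and \eqref{eq:u}, for every $p$ we have
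\[
x\,u^p=\beta_{h_1}\cdots\beta_{h_s}\,v\,\Theta^{2m+4p}\qquad\text{in }L,
\]
where $v$ is a segment of the third kind. Fix $p\geq0$ with $2m+4p\geq0$. The right side is then a nested word $v'$ on $F$, whose product is a power of $\tau_\partial$. By the definition of $L$, there is a $k$ such that $xu^{p+k}\sim v'u^k$ on $\widehat F$. Hence
\[
x\,u^n\sim v'\,u^{n-p}\qquad\text{for all } n>p+k.
\]
The word on the right is nested and ends with $\Theta^2$, so Corollary \ref{cor:nested} completes the proof.
\end{proof}

\section{Connected sums of doubles}\label{sec:doubles}

Let $\mathcal P=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$ be a balanced presentation of the trivial group. Following Andrews and Curtis \cite{AC65}, build a 5-dimensional handlebody $W(\mathcal P)$ with one 1-handle for each generator and one 2-handle for each relator, and let $X(\mathcal P)$ be its boundary. The attaching circles lie in a 4-manifold, so they are determined by the relators. Their framings are also immaterial. Indeed, twisting the 1-handles changes the framings according to the matrix of exponent sums, which is invertible mod $2$.

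The manifold $W(\mathcal P)$ is unchanged if we conjugate or invert a relator, multiply one relator by another, apply an automorphism of the free group, or add or delete a generator $z$ together with the relator $z$. We call presentations related by these moves \emph{equivalent}. In particular, we may multiply a relator by any element of the normal closure of the others. If $V$ is a contractible 4-dimensional 2-handlebody and $\mathcal P$ is the presentation given by its handles, then $W(\mathcal P)=V\times I$, and $X(\mathcal P)$ is the double of $V$. The connected sum $X(\mathcal P)\#X(\mathcal Q)$ corresponds to the disjoint union of $\mathcal P$ and $\mathcal Q$.

\begin{lemma}\label{lem:doublegenus}
If $\mathcal P$ has $k$ generators, then $X(\mathcal P)$ admits a multisection of genus $k+1$.
\end{lemma}

\begin{proof}
Let $H$ be a 3-dimensional handlebody whose fundamental group is free on $x_1,\dots,x_k,z$. Dividing $D^2$ into wedges gives a multisection of $\partial(H\times D^2)$ of genus $k+1$, with as many sectors as we like, in which every sector is a product $H\times I$ with its vertical boundary collapsed. The elements $z,zr_1,\dots,zr_k$ are each part of some basis of $\pi_1(H)$, and every automorphism of $\pi_1(H)$ is induced by a diffeomorphism. So these elements are represented by cores $\gamma_0,\dots,\gamma_k$ of $H$.

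Place these curves in the middle levels of different sectors, and attach 5-dimensional 2-handles to $H\times D^2$ along them. The result is $W(\mathcal P)$, because the presentation $\langle x_1,\dots,x_k,z\mid z,zr_1,\dots,zr_k\rangle$ is equivalent to $\mathcal P$. We may take the $i$th handle to be the product of an interval with a 4-dimensional 2-handle $h_i$, attached to $H\times I$ along $\gamma_i$. On the boundary, the sector containing $\gamma_i$ is then replaced by two copies of $(H\times I)\cup h_i\cong\natural^kS^1\times B^3$, glued along the handlebody obtained from $H$ by surgery on $\gamma_i$. This is again a multisection of genus $k+1$.
\end{proof}

Substituting one presentation of the trivial group into another is a familiar way to make new ones. The point of the next lemma is that substitution has the same effect on $X(\mathcal P)$ as connected sum, but does not add generators.

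\begin{lemma}\label{lem:substitute}
Let $\mathcal P=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$ and $\mathcal Q=\langle y_1,\dots,y_k\mid s_1,\dots,s_k\rangle$ be presentations of the trivial group. Their disjoint union is equivalent to
\[
\langle y_1,\dots,y_k\mid r_1(s_1,\dots,s_k),\dots,r_k(s_1,\dots,s_k)\rangle .
\]
\end{lemma}

\begin{proof}
Each $x_i$ lies in the normal closure of the $r_j$, so we may replace each $s_i$ by $x_i^{-1}s_i$. Using these new relators, we may then replace each $r_j(x_1,\dots,x_k)$ by $r_j(s_1,\dots,s_k)$. The automorphism which sends each $x_i$ to $s_ix_i^{-1}$ and fixes the $y_i$ turns $x_i^{-1}s_i$ into $x_i$, and does not change the other relators. Finally, we delete the $x_i$.
\end{proof}

\doublesBound

\begin{proof}
After adding canceling pairs, each $X_i$ is $X(\mathcal P_i)$ for a presentation with exactly $k$ generators. By Lemma \ref{lem:substitute} and induction, the connected sum is $X(\mathcal P)$ for another presentation with $k$ generators. Now apply Lemma \ref{lem:doublegenus}.
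\end{proof}

We have no reason to think that the number $9$ is optimal. It would be more interesting to know whether the stabilization in Theorem \ref{thm:stable} is needed at all, and the following is a natural test case.

\begin{question}
Is the multisection genus of a smooth surface in $\mathbb{CP}^3$ bounded independently of its degree?
\end{question}

\end{document}
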